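\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\inv}{^{-1}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}

\begin{document}
\title[Chern classes and opposite Bruhat cells]
{Chern classes of intersections of opposite Bruhat cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar has conjectured that the Chern--Schwartz--MacPherson class of an
intersection of two opposite Bruhat cells in $G/B$ is a nonnegative
combination of Schubert classes. We prove nonnegativity for a family of
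these coefficients in every Lie type, and compute them by a
subtraction-free recursion. This is deduced from a positivity theorem
for certain iterated divided differences of products of dominant
weights. The full conjecture is not settled here.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simply connected semisimple group over $\C$, with Weyl
group $W$ and opposite Borel subgroups $B^+$ and $B^-$. The flag
variety $\B=G/B^+$ is the disjoint union of the smooth varieties
$$
\mathcal R_{v,w}=B^-vB^+/B^+\,\cap\, B^+wB^+/B^+,\qquad v\le w.
$$
Deodhar \cite{Deo} cut each of them into products of tori and affine
spaces, and Marsh and Rietsch \cite{MR} gave coordinates on the pieces.
These describe $\mathcal R_{v,w}$ as a variety. Its position inside
$\B$ is measured by its Chern--Schwartz--MacPherson class,
\begin{equation}\label{e:expansion}
\csm(\mathcal R_{v,w})=\sum_{u\in W}c_{v,w}^u\,[X_u],
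\end{equation}
where $X_u$ is the closure of $B^+uB^+/B^+$. For instance in $SL_3$ we
have $\csm(\mathcal R_{1,w_0})=[\B]+[X_{s_1}]+[X_{s_2}]$.

If $\ell(u)=\ell(w)-\ell(v)$, then $c^u_{v,w}$ is an ordinary Schubert
structure constant. In type $A$ positive rules for these have recently
been found \cite{HY,Lam,ST}, and that of Hodges and Yin is built on the
coordinates from \cite{MR}. For shorter $u$ the coefficient is not
known to count points of any intersection. Kumar conjectured that it is
nonnegative all the same \cite[Conjecture~B]{Ku}, and reported computer
verifications for $SL_5$ and in rank two. See also \cite[\S9]{FGX}.

In this paper we prove part of the conjecture, for all $G$ and all
$v\le w$. The restriction is on $u$. For a set $K$ of nodes of the
Dynkin diagram, let $w_K$ be the longest element of the parabolic
subgroup $W_K$. We single out certain \emph{$K$-admissible} elements
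$y\in W$ (Definition~\ref{d:admissible}). For every $K$ they include
the products $s_{i_r}\cdots s_{i_1}$ along simply laced paths in the
diagram, and all elements of parabolic subgroups whose factors have
type $A_1$ or $A_2$. Theorem~\ref{t:main} says that
$$
\int \partial_y(\lambda_1\cdots\lambda_m)\cap\csm(\mathcal R_{v,w})\ \ge\ 0
$$
for such $y$ and any dominant weights $\lambda_1,\dots,\lambda_m$ fixed
by $W_K$. Here $\partial_y$ is the divided difference operator. As a
consequence $c^u_{v,w}\ge 0$ whenever $uy=w_0w_K$ with lengths adding
(Corollary~\ref{c:schubert}). There is no bound on the codimension
$\ell(w)-\ell(v)-\ell(u)$.

Section~\ref{s:chern} expresses \eqref{e:expansion} through
subexpressions, and identifies the dimensions which occur in it with the
ranks of Deodhar's tori. Section~\ref{s:positive} contains the
observation on which the proof rests: a class with symmetries needs
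to be tested only on minimal coset representatives, and on these many
non-dominant weights act positively. The theorem is proved in
Sections~\ref{s:paths} and~\ref{s:main}. In Section~\ref{s:typeA} we
work out an example, and show that a counterexample for $SL_n$ with
$\ell(u)$ minimal cannot have $u$ Grassmannian.

\begin{rem}
The closest earlier work is that of Fan, Guo and Xiong \cite{FGX}, whose
Pieri rules give the conjecture in type $A$ for the special Schubert
classes. The positivity of those classes is a case of
Theorem~\ref{t:main}. The case $y=1$ of the theorem is immediate from
the known Chevalley formula \cite{Su,AMSS}.

Kumar's conjecture should be distinguished from the statement that a
generic intersection of three Bruhat cells has Euler characteristic of
sign $(-1)^{\dim}$. That statement is a consequence of the conjecture
\cite{Ku}, and was proved by Sch\"urmann, Simpson and Wang \cite{SSW}.
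It controls certain nonnegative combinations of the $c^u_{v,w}$, rather
than the individual coefficients.

Our result falls well short of the conjecture. In large rank it reaches
only a small proportion of the elements $u$. Remark~\ref{r:limit}
explains where the method stops.
\end{rem}

\section{Notation and basic definitions}
Let $T=B^+\cap B^-$. We write $R^+$ for the positive roots, and
$\alpha_i$, $\omega_i$, $s_i$ $(i\in I)$ for the simple roots,
fundamental weights and simple reflections. The reflection in a root
$\beta$ is $s_\beta$. Put $\rho=\sum_i\omega_i$ and
$$
N(w)=\{\beta\in R^+\mid w\beta<0\}.
$$
For $\beta\in R^+$ we have $ws_\beta<w$ exactly when $\beta\in N(w)$.

Let $H=H^*(\B,\R)$, identified with homology by Poincar\'e duality, and
let $\{\sigma_u\}$ be the basis dual to $\{[X_u]\}$. We regard weights
as elements of $H^2$ via $\omega_i=\sigma_{s_i}$. Then $H$ is a
quotient of the polynomial ring in the $\omega_i$. It inherits the action
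of $W$ and the operators $\partial_if=(f-s_if)/\alpha_i$, and $f\in H$
is fixed by $s_i$ if and only if $\partial_if=0$. We have
\begin{equation}\label{e:leibniz}
\partial_i(fg)=(\partial_if)\,g+(s_if)\,\partial_ig.
\end{equation}
By \cite{BGG} the $\partial_i$ square to zero and satisfy the braid
relations, so any reduced word for $y$ defines the same operator
$\partial_y$. Moreover
\begin{equation}\label{e:bgg}
\partial_y\sigma_{uy}=\sigma_u\qquad\text{if }\ \ell(uy)=\ell(u)+\ell(y).
\end{equation}

For subexpressions we follow \cite[\S3]{MR}. Let $\bw$ be a reduced
word $s_{i_1}\cdots s_{i_n}$ for $w$. A \emph{subexpression} for $v$ is
a sequence $\bv=(v_{(0)},\dots,v_{(n)})$ from $1$ to $v$ with
$v_{(k)}\in\{v_{(k-1)},v_{(k-1)}s_{i_k}\}$. Its set of omitted positions
is $J^\circ_\bv=\{k\mid v_{(k)}=v_{(k-1)}\}$. It is
\emph{distinguished} if $v_{(k-1)}s_{i_k}>v_{(k-1)}$ for all
$k\in J^\circ_\bv$. By \cite[Theorem~1.1]{Deo}, the distinguished
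subexpressions for $v$ index a decomposition of $\mathcal R_{v,w}$ into
locally closed pieces, each the product of $(\C^*)^{J^\circ_\bv}$ with an
affine space. In particular $\chi(\mathcal R_{v,w})=\delta_{v,w}$.

\section{Chern classes and subexpressions}\label{s:chern}
\subsection{Matrix coefficients}
Set
$$
c_w=\csm(B^+wB^+/B^+),\qquad
e^v=\csm(B^-vB^+/B^+)\cdot c(T\B)\inv.
$$
The $c_w$ form a basis of $H$, since $c_w$ is $[X_w]$ plus terms of
smaller dimension. We use two known results.
\begin{enumerate}
\item The involution $\T_i=\partial_i-s_i$ satisfies
$\T_ic_w=c_{ws_i}$ for all $w$ \cite{AM}.
\item We have $\csm(\mathcal R_{v,w})=c_w\,e^v$. This is Sch\"urmann's
formula for transversal intersections \cite[Theorem~1.2]{Sch}, applied
as in \cite{Ku}.
\end{enumerate}
For $f\in H$ put $C_{v,w}(f)=\int f\cap\csm(\mathcal R_{v,w})$, so
that $c^u_{v,w}=C_{v,w}(\sigma_u)$. By (2) we have
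$\int c_we^v=\chi(\mathcal R_{v,w})=\delta_{v,w}$, and therefore
\begin{equation}\label{e:matrix}
f\,c_w=\sum_{v}C_{v,w}(f)\,c_v.
\end{equation}
From \eqref{e:leibniz} we also obtain an identity of operators on $H$,
\begin{equation}\label{e:hecke}
f\circ\T_i=\T_i\circ(s_if)+\partial_if,
\end{equation}
in which $f$, $s_if$ and $\partial_if$ act by multiplication.

\begin{lem}[Chevalley formula, \cite{Su,AMSS}]\label{l:chevalley}
For any weight $\lambda$,
$$
\lambda\,c_w=\sum_{\beta\in N(w)}\langle\lambda,\beta^\vee\rangle\,c_{ws_\beta}.
$$
\end{lem}
\begin{proof}
Both sides vanish for $w=1$, as $c_1$ is the class of a point. If
$ws_i>w$, then \eqref{e:hecke} gives
$\lambda c_{ws_i}=\T_i((s_i\lambda)c_w)+\langle\lambda,\alpha_i^\vee\rangle c_w$.
Now use induction together with $N(ws_i)=s_iN(w)\sqcup\{\alpha_i\}$.
\end{proof}

\subsection{The dimensions that occur}
The next proposition is not needed for the main theorem, but it shows
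what \eqref{e:expansion} remembers of Deodhar's decomposition. The link
between distinguished subexpressions and chains of reflections goes back
to Dyer \cite{Dy}.

\begin{prop}\label{p:support}
The class $\csm(\mathcal R_{v,w})$ has a nonzero component of
dimension $d$ if and only if $\bw$ has a distinguished subexpression
$\bv$ for $v$ with $|J^\circ_\bv|=d$.
\end{prop}
\begin{proof}
Let $f\in H^{2d}$. Moving $f$ to the right in
$f\,\T_{i_n}\cdots\T_{i_1}c_1$ by means of \eqref{e:hecke}, we find
$$
C_{v,w}(f)=\sum_{\bv}A_1\cdots A_nf,\qquad
A_k=\begin{cases}\partial_{i_k}&k\in J^\circ_\bv,\\
s_{i_k}&k\notin J^\circ_\bv.\end{cases}
$$
The sum is over all subexpressions for $v$ with $d$ omitted positions.
If it is nonempty, choose $\bv$ so that the omitted positions have the
smallest possible sum. Suppose that $v_{(k-1)}s_{i_k}<v_{(k-1)}$ for
some $k\in J^\circ_\bv$. By the exchange property we may use position
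$k$ and omit an earlier one without changing $v_{(k)}$, which is a
contradiction. So $\bv$ is distinguished.

Conversely, let $\bv$ be distinguished with $|J^\circ_\bv|=d$. We show
by induction on $\ell(w)$ that there is a decreasing chain of $d$ steps
from $w$ to $v$, each step a right multiplication by a reflection. Then
$C_{v,w}(\rho^d)>0$ by Lemma~\ref{l:chevalley}. Let $s=s_{i_n}$. If
$n\in J^\circ_\bv$, follow the step $w>ws$ by a chain of $d-1$ steps
from $ws$ to $v$. Otherwise there is a chain $ws=x_0>\dots>x_d=vs$.
Right multiplication by $s$ preserves the direction of every step,
except those with $x_{p+1}=x_ps$. If there is no such step we take
$x_0s>\dots>x_ds$. If there is one, let $p$ be maximal and take
$$
w>x_0>\dots>x_p=x_{p+1}s>x_{p+2}s>\dots>x_ds=v. \qedhere
$$
\end{proof}

\section{Positive classes}\label{s:positive}
\begin{defn}
A class $f\in H$ is \emph{positive} if $C_{v,w}(f)\ge0$ for all
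$v,w\in W$.
\end{defn}
Kumar's conjecture says that every $\sigma_u$ is positive. By
\eqref{e:matrix}, products and nonnegative combinations of positive
classes are positive. Dominant weights are positive by
Lemma~\ref{l:chevalley}. The following lemma lets us use other weights
as well.

\begin{lem}\label{l:sorting}
Let $L\subset I$, and let $f\in H$ be fixed by $W_L$. Suppose that
$$
f=g+(z\lambda)\,h,
$$
where $g$ and $h$ are positive, $\lambda$ is dominant and $z\in W_L$.
Then $f$ is positive.
\end{lem}
Note that no symmetry is required of $g$ or $h$.
\begin{proof}
By \eqref{e:hecke}, multiplication by $f$ commutes with $\T_i$ for
$i\in L$. Hence
\begin{equation}\label{e:invariance}
C_{vx,wx}(f)=C_{v,w}(f)\qquad\text{for all }x\in W_L,
\end{equation}
and we may assume that $w$ is the shortest element of $wW_L$. By
Lemma~\ref{l:chevalley},
\begin{equation}\label{e:recursion}
C_{v,w}(f)=C_{v,w}(g)+\sum_{\beta\in N(w)}
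\langle\lambda,z\inv\beta^\vee\rangle\;C_{v,ws_\beta}(h).
\end{equation}
By the choice of $w$, no $\beta\in N(w)$ belongs to the root system of
$W_L$. The positive roots outside that root system are permuted by
$W_L$. Thus $z\inv\beta>0$, and every term in \eqref{e:recursion} is
nonnegative.
\end{proof}

\section{Divided differences along paths}\label{s:paths}
By a \emph{path} we mean a sequence $(i_1,\dots,i_r)$ of distinct nodes
which form, in this order, a subdiagram of type $A_r$. Given a path we
write
$$
D_k=\partial_{i_k}\cdots\partial_{i_1}\quad(1\le k\le r),\qquad D_0=1.
$$
The relations among the $\partial_i$ give
\begin{equation}\label{e:shift}
\partial_{i_k}D_k=0,\qquad
\partial_{i_m}D_k=D_k\,\partial_{i_{m+1}}\quad(1\le m<k).
\end{equation}
A \emph{monomial} will always be a product of fundamental weights. It is
fixed by $s_i$ if $\omega_i$ is not one of its factors.

\begin{lem}\label{l:step}
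Let $(i_1,\dots,i_r)$ be a path, and let $g\in H$ be fixed by
$s_{i_2},\dots,s_{i_r}$. If $D_{r-1}g$ and $D_rg$ are positive, then so
is $D_r(\omega_{i_1}g)$.
\end{lem}
\begin{proof}
Put $\mu_k=s_{i_k}\cdots s_{i_1}\omega_{i_1}
=\omega_{i_1}-\alpha_{i_1}-\dots-\alpha_{i_k}$. We claim that
\begin{equation}\label{e:step}
D_k(\omega_{i_1}g)=D_{k-1}g+\mu_k\,D_kg\qquad(1\le k\le r).
\end{equation}
For $k=1$ this is \eqref{e:leibniz}. To pass from $k$ to $k+1$, apply
$\partial_{i_{k+1}}$. This operator commutes with $D_{k-1}$ and kills
$g$, so it kills the first term. Since
$\langle\mu_k,\alpha_{i_{k+1}}^\vee\rangle=1$, it takes the second term
to $D_kg+\mu_{k+1}D_{k+1}g$. The claim follows.

Let $L=\{i_1,\dots,i_r\}$. The class $\omega_{i_1}g$ is killed by
$\partial_{i_2},\dots,\partial_{i_r}$, so $D_r(\omega_{i_1}g)$ is fixed
by $W_L$, by \eqref{e:shift}. Now apply Lemma~\ref{l:sorting} to
\eqref{e:step} with $k=r$.
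\end{proof}

For a general monomial $f$ the class $D_rf$ has little symmetry. However,
if we remove the factors of $f$ starting from the far end of the path,
there is just enough symmetry at each stage.

\begin{prop}\label{p:path}
For every path $(i_1,\dots,i_r)$ and every monomial $f$, the class
$D_rf$ is positive.
\end{prop}
\begin{proof}
We use induction on the degree of $f$, for all paths at once, the empty
path being clear. If $r\ge1$ and no $\omega_{i_m}$ is a factor of $f$,
then $D_rf=0$. Otherwise write $f=\omega_{i_m}f'$ with $m$ as large as
possible, and set $g=D_{m-1}f'$. Multiplication by $\omega_{i_m}$
commutes with $D_{m-1}$, so
$$
D_rf=\partial_{i_r}\cdots\partial_{i_m}(\omega_{i_m}g).
$$
For $k>m$ the reflection $s_{i_k}$ fixes $f'$ and commutes with
$D_{m-1}$, hence it fixes $g$. We may therefore apply
Lemma~\ref{l:step} to the path $(i_m,\dots,i_r)$. The two classes in its
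hypothesis are $D_{r-1}f'$ and $D_rf'$, and they are positive by
induction.
\end{proof}

We can also turn around at the end of the path. For $1\le k\le r$ put
$$
D_{r,k}=\partial_{i_k}\partial_{i_{k+1}}\cdots\partial_{i_{r-1}}\,D_r,
$$
so that $D_{r,r}=D_r$.

\begin{prop}\label{p:hook}
Let $f$ be a monomial which has no factor $\omega_{i_m}$ with $k<m<r$.
Then $D_{r,k}f$ is positive.
\end{prop}
\begin{proof}
The case $k=r$ is Proposition~\ref{p:path}. Let $k<r$, and use induction
on the degree of $f$, for all $k$ at once. If $\omega_{i_r}$ is not a
factor of $f$, then $\partial_{i_{r-1}}D_rf=D_r\partial_{i_r}f=0$ by
\eqref{e:shift}, and we are done. Otherwise write $f=\omega_{i_r}f'$
and $g=D_{r-1}f'$. Then
$$
D_{r,k}f=\partial_{i_k}\cdots\partial_{i_{r-1}}\partial_{i_r}(\omega_{i_r}g).
$$
By \eqref{e:shift} we have $\partial_{i_{r-1}}g=0$, and also
$\partial_{i_m}g=D_{r-1}\partial_{i_{m+1}}f'=0$ for $k\le m<r-1$. So
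Lemma~\ref{l:step} applies to the reversed path
$(i_r,i_{r-1},\dots,i_k)$. This time the two classes in its hypothesis
are $D_{r,k+1}f'$ and $D_{r,k}f'$, which are again positive by induction.
\end{proof}

\section{The positivity theorem}\label{s:main}
\begin{defn}\label{d:admissible}
Let $K\subset I$. A \emph{$K$-hook} on a path $(i_1,\dots,i_r)$ is an
element
$$
s_{i_k}s_{i_{k+1}}\cdots s_{i_{r-1}}\cdot s_{i_r}s_{i_{r-1}}\cdots s_{i_1},
\qquad 1\le k\le r,
$$
such that $i_m\in K$ whenever $k<m<r$. An element of $W$ is
\emph{$K$-admissible} if it is a product of $K$-hooks on disjoint
paths, no two of which are joined by an edge of the Dynkin diagram.
\end{defn}
The displayed word is reduced, and the corresponding operator is
$D_{r,k}$. The condition involving $K$ is empty for $k\ge r-1$. If $G$
is simply laced, every element of length at most two is $K$-admissible
for every $K$.

\begin{thm}\label{t:main}
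Let $y$ be $K$-admissible, and let $\lambda_1,\dots,\lambda_m$ be
dominant weights fixed by $W_K$. Then for all $v\le w$,
$$
\int \partial_y(\lambda_1\cdots\lambda_m)\cap\csm(\mathcal R_{v,w})\ \ge\ 0.
$$
\end{thm}
\begin{proof}
The product $\lambda_1\cdots\lambda_m$ is a nonnegative combination of
monomials $f$ in the $\omega_i$ with $i\notin K$. Write $y=y_1\cdots y_p$
as in Definition~\ref{d:admissible}, and factor $f=f_0f_1\cdots f_p$,
where $f_a$ for $a\ge1$ collects the $\omega_i$ with $i$ on the path of
$y_a$. A simple reflection on the path of $y_a$ fixes $f_0$, and it fixes
$f_b$ and $\partial_{y_b}f_b$ for all $b\ne 0,a$. Therefore
$$
\partial_yf=f_0\,(\partial_{y_1}f_1)\cdots(\partial_{y_p}f_p).
$$
The monomial $f_0$ is positive, and so are the other factors, by
Proposition~\ref{p:hook}.
\end{proof}

\begin{cor}\label{c:schubert}
Suppose that $uy=w_0w_K$, where $y$ is $K$-admissible and
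$\ell(u)+\ell(y)=\ell(w_0w_K)$. Then $c^u_{v,w}\ge0$ for all $v\le w$.
\end{cor}
\begin{proof}
Let $P\supset B^+$ be the parabolic subgroup with Weyl group $W_K$, and
let $m=\dim G/P=\ell(w_0w_K)$. The weight
$\lambda=\sum_{i\notin K}\omega_i$ is the pullback of an ample class on
$G/P$, and $\sigma_{w_0w_K}$ is the pullback of the class of a point.
So $\lambda^m=\delta\,\sigma_{w_0w_K}$, where $\delta>0$ is the degree of
$G/P$ with respect to $\lambda$. By \eqref{e:bgg},
$$
c^u_{v,w}=\delta\inv\,C_{v,w}\bigl(\partial_y(\lambda^m)\bigr),
$$
and Theorem~\ref{t:main} applies.
\end{proof}

\begin{rem}
The proof is an algorithm. It computes $\delta\,c^u_{v,w}$ from
\eqref{e:invariance}, \eqref{e:recursion} and Lemma~\ref{l:chevalley},
using only sums and products of nonnegative integers.
\end{rem}

\section{The case of $SL_n$}\label{s:typeA}
Write $\omega_i=x_1+\dots+x_i$, and use one-line notation for
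permutations. For the path $(1,\dots,k-1)$ the class
$D_{k-1}(x_1^{m+k-1})$ is the complete symmetric polynomial
$h_m(x_1,\dots,x_k)$. In this way Proposition~\ref{p:path} recovers the
positivity in the Pieri rule of \cite{FGX}.

\subsection{An example}
Let $n=4$, $v=1$ and $w=s_2s_1s_3s_2=3412$. There are two distinguished
subexpressions for $v$, with four and two omitted positions. So
$\csm(\mathcal R_{1,w})$ lives in dimensions $4$ and $2$, by
Proposition~\ref{p:support}. We pair it with
$$
h_2(x_1,x_2)=\partial_1(\omega_1^3)=\omega_1^2+x_2\,\omega_2.
$$
The weight $x_2=s_1\omega_1$ is not dominant. But $ws_1>w$, and indeed
$x_2\,c_{3412}=c_{3142}+c_{3214}$. Lemma~\ref{l:chevalley} gives
$$
C_{1,3412}(\omega_1^2)=0,\qquad C_{1,3142}(\omega_2)=0,\qquad
C_{1,3214}(\omega_2)=1.
$$
Hence $C_{1,w}(h_2(x_1,x_2))=1$.

\subsection{Grassmannian classes}
Lemma~\ref{l:sorting} also restricts the shape of a smallest
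counterexample.

\begin{prop}
Let $G=SL_n$ and $d\ge1$. Suppose that $\sigma_u$ is positive for all
$u$ of length $d-1$. Then $\sigma_u$ is positive for every Grassmannian
permutation $u$ of length $d$.
\end{prop}
\begin{proof}
Such a class is a Schur polynomial $s_\nu(x_1,\dots,x_k)$ with
$|\nu|=d$. We use induction on $k$. If $\nu$ has more than $k$ parts the
polynomial is zero. Otherwise the transition formula of Lascoux and
Sch\"utzenberger \cite{LS}, applied at the unique descent $k$, reads
$$
s_\nu(x_1,\dots,x_k)=s_\nu(x_1,\dots,x_{k-1})+x_k\,\mathfrak S,
$$
where $\mathfrak S$ is a Schubert polynomial of degree $d-1$. Its image
in $H$ is a Schubert class or zero, so it is positive by assumption.
Since $x_k=s_{k-1}\cdots s_1\omega_1$, we can apply
Lemma~\ref{l:sorting} with $L=\{1,\dots,k-1\}$.
\end{proof}

\begin{rem}\label{r:limit}
Among the shortest elements in type $A$ which are not admissible is
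$y=s_1s_3s_2$. For $f$ a power of $\omega_2$ one has
$$
\partial_y(\omega_2f)=\partial_1\partial_2f+\partial_3\partial_2f
+(x_2+x_4)\,\partial_yf.
$$
The first two terms are positive by Proposition~\ref{p:path}, and the
left hand side is fixed by $s_1$ and $s_3$. However $3412$ is shortest
in its coset for these two reflections, and $(x_2+x_4)\,c_{3412}$
contains $-c_{2413}$. So the recursion \eqref{e:recursion} acquires a
negative term. Kumar's conjecture predicts that $\partial_y(\omega_2^m)$
is positive nevertheless, and likewise for any subdiagram of type $A_3$
in any group. We do not know how to cancel the negative term in that
generality.
\end{rem}

\end{document}
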